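\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\title{Integrability of cosmological scalar fields\\ on every energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a Friedmann--Robertson--Walker universe with a massive scalar
field has an additional first integral on a prescribed energy level. For minimal
coupling there is never a meromorphic one, whatever the curvature, the
cosmological constant, the energy and the charge of the field. This proves, in a
stronger form, a conjecture of Maciejewski, Przybylska, Stachowiak and
Szyd{\l}owski. For a real conformally coupled field we find all cases with a
rational integral on any given level, and all cases with a meromorphic integral
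on the zero level. Besides the four classical families there is exactly one
more, which is integrable only at zero energy and zero curvature.
\end{abstract}

\section{Introduction}

A homogeneous and isotropic universe containing one scalar field is the basic
model of inflation and of dynamical dark energy. It is a Hamiltonian system with
two degrees of freedom, the scale factor and the field. General relativity fixes
the value $E$ of the Hamiltonian: it is zero, unless radiation is added. The
relevant question is therefore whether there is an additional first integral on
one given energy level. Results for a generic level do not answer it.

The most complete study of this question is due to Maciejewski, Przybylska,
Stachowiak and Szyd{\l}owski \cite{MPSS}. For a real minimally coupled field of
mass $m$ they obtained necessary conditions from the Morales-Ramis theory. These
leave undecided infinitely many values of $m^2/\Lambda$, where $\Lambda$ is the
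cosmological constant. They conjectured that many of these values are
non-integrable. They obtained no restriction when both $E$ and the curvature $k$
vanish, and their particular solution does not exist for a charged complex field.

For conformal coupling four integrable families are classical \cite{Hiet}. A
generic level was treated in \cite{BW,MPSS}, see also \cite{CSS,MP,Simon}. On the
zero level, \cite{MPSS} leaves open an infinite family with $k\ne0$ and all
parameter values with $k=0$. Integrals on a single level have otherwise mostly
been sought with a prescribed low degree in the momenta \cite{FSS,KPRS,SS}.

Here we decide all these cases. A massive minimally coupled field, real or
complex, has no meromorphic integral on any level, and the same holds for every
non-constant polynomial potential. For conformal coupling the classical list
turns out to be incomplete. At $E=k=0$ the potential
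$64q_1^4+20q_1^2q_2^2+q_2^4$ has an integral quartic in the momenta, which we have
not found in the literature. We prove that no further case has a rational
integral on any level, or a meromorphic one on the zero level.

The minimal model is treated through the holonomy of an orbit at infinity, using
the iterated commutators of Ghys \cite{Ghys}. The conformal model leads to a
foliation of a projective surface. When its general leaf is transcendental, we
adapt the method of logarithmic forms on a cyclic cover of Cousin, Lins Neto and
Pereira \cite{CLP}. When the leaves are algebraic, we use residues and the Hodge
index theorem after a base change. Base change has been applied to the
Poincar\'e problem in \cite{Zam,Poin}.

The two systems are written down in Section~2, and the tools are collected in
Section~3. Sections~4 and~5 contain the analysis, and Section~6 states the
resulting theorems. Two computational parts of the proof form the appendices.

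\section{Setup of the physical systems}

All variables and parameters are complex, and $t$ is the conformal time. A system
is \emph{meromorphically (rationally) integrable on the level $E$} if it has a
non-constant meromorphic (rational) first integral on the hypersurface $H=E$. No
growth condition is imposed on meromorphic functions. Both Hamiltonians are
derived in \cite{MPSS}.

\subsection{Minimal coupling}

With the scale factor $a$, the modulus $\phi$ of the field and its charge $\omega$,
\begin{equation}\label{min}
H=\frac12\Big(-p_a^2+\frac{p_\phi^2}{a^2}\Big)-ka^2+a^4U(\phi)+\frac{\omega^2}{a^2\phi^2}.
\end{equation}
The massive field has $U=\Lambda+m^2\phi^2$. We allow any polynomial $U$.

\subsection{Conformal coupling}

For a real field with self-coupling $\lambda$, a complex rescaling of the scale
factor gives
\begin{equation}\label{conf}
H=\tfrac12(p_1^2+p_2^2)+\tfrac k2(q_1^2+q_2^2)+V,\qquad
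V=\tfrac14(\Lambda q_1^4-2m^2q_1^2q_2^2+\lambda q_2^4).
\end{equation}
The system separates for $m=0$, so we assume $m\neq0$. Lists of parameters are
given up to the exchange of $\Lambda$ and $\lambda$.

\section{Obstructions to integrability}

The convergence argument in the following lemma is taken from \cite{Ghys}.

\begin{lemma}\label{ghys}
Let $g_0,g_1$ be germs of biholomorphisms of $(\C^2,0)$ which are tangent to the
identity and preserve both axes. Suppose that off the axes they preserve a
non-constant meromorphic function $F$ and a nowhere vanishing holomorphic 2-form
$\Omega$, given up to sign. Then $g_{j+2}=g_jg_{j+1}g_j^{-1}g_{j+1}^{-1}$ is the
identity for large $j$.
\end{lemma}

\begin{proof}
Let $f^{\pm1},g^{\pm1}$ be $\epsilon$-close to the identity on the ball $B_r$. By
Cauchy's estimate, $f-\mathrm{id}$ and $g-\mathrm{id}$ are $\frac18$-Lipschitz on
$B_{r-8\epsilon}$. For $x\in B_{r-11\epsilon}$ and $x'=f^{-1}g^{-1}x$ this gives
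$|fgf^{-1}g^{-1}x-x|=|fgx'-gfx'|\le\epsilon/4$, and likewise for the inverse.
Take $r$ so small that $g_0^{\pm1},g_1^{\pm1}$ are $\epsilon/2$-close to the
identity on $B_r$ with $\epsilon=r/44$. By induction, $g_j$ is defined and
$2^{-j}\epsilon$-close to the identity on $B_{r/2}$.

Near a general point of $B_{r/2}$ choose coordinates $(F,S)$ with
$\Omega=\ud F\wedge\ud S$. For large $j$ the map $g_j$ preserves $F$ and $\Omega$
there, so it has the form $(F,S)\mapsto(F,S+\tau_j(F))$. Such maps commute.
\end{proof}

We also use the following known facts.

\begin{enumerate}
\item[(A)] A meromorphic integral on a level can be shifted by a constant so that
its lowest term transverse to a given phase curve is non-constant. This term is a
homogeneous rational invariant of the monodromy of the normal variational
equation. If that equation is Fuchsian, it then has Liouvillian solutions
\cite{Zig,Mor}.

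\item[(B)] Suppose that $\ddot\xi=(n(n+1)\wp+B)\xi$, with non-degenerate $\wp$,
has Liouvillian solutions. If $n=\frac12$, then $B=0$ \cite{Mor}. If $n=\frac14$,
its algebraic form is a rational pull-back of the hypergeometric equation with
exponent differences $\frac12,\frac13,\frac14$ \cite{Mor,Maier}. By the Hurwitz
formula the map has degree 3. It is totally ramified over the last two singular
points, one preimage being $\wp=\infty$. So the equation has a rotational symmetry
of order 3, and $B=g_2=0$.

\item[(C)] A Riemann equation with exponent differences $\frac12,n+\frac12,\mu$,
where $\mu=1$ or $\mu\notin\mathbb R$, has Liouvillian solutions only if $n$,
$n+\mu$ or $n-\mu$ is an integer \cite{Kim}.

\item[(D)] On a smooth quasi-projective variety $Y$, the 1-forms with at most
logarithmic poles at infinity are closed and embed in $H^1(Y,\C)$ as the part
$F^1$ of its functorial mixed Hodge structure. The Hodge types are $(1,0)$,
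$(0,1)$ and $(1,1)$, so every substructure is spanned by its logarithmic forms
and their conjugates \cite{Del}.

\item[(E)] An isolated non-nilpotent singularity of a plane foliation with a
non-constant meromorphic first integral is linearisable and diagonal, with a
non-zero rational ratio of eigenvalues \cite{Bru}.
\end{enumerate}

\section{Analysis of the minimal coupling}\label{sec:min}

Let $\deg U=n\ge1$, and suppose that \eqref{min} has a non-constant meromorphic
integral $F$ on the level $E$. The level is irreducible, so the sum or the product
of $F(q,p)$ and $F(q,-p)$ is non-constant. We may thus take $F$ even in the
momenta. Put
\[
u=\frac1\phi,\qquad z=\frac1a,\qquad y=\frac{\ud\phi}{\ud\ln a}=-\frac{p_\phi}{ap_a}.
\]
The level is given by $\frac12a^2p_a^2(1-y^2)=e^{2\psi}$, where
\[
e^{2\psi}=a^6\phi^nw,\qquad w=u^nU(1/u)+u^n(-kz^2-Ez^4+\omega^2u^2z^6).
\]
Here $w$ is a polynomial with $w(0,0)\ne0$. Hence $F$ is a single-valued
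meromorphic function of $(u,z,y)$ for small non-zero $u,z$ and $y\ne\pm1$.

The orbits are geodesics of the Jacobi metric
$e^{2\psi}((\ud\ln a)^2-\ud\phi^2)$. They satisfy $\ud y/\ud\ln a=-(1-y^2)\Delta$
with
\[
\Delta=ya\psi_a+\psi_\phi=y\Big(3-\frac{zw_z}{2w}\Big)+\frac n2u-\frac{u^2w_u}{2w},
\]
that is,
\begin{equation}\label{fol}
\frac{\ud u}{\ud y}=\frac{yu^2}{(1-y^2)\Delta},\qquad
\frac{\ud z}{\ud y}=\frac{z}{(1-y^2)\Delta}.
\end{equation}
This system is holomorphic near the solution $u=z=0$, $y\ne0,\pm1$, which lies at
infinity of the phase space. Continuation along a loop based at $y_0$ defines a
germ of a biholomorphism of the $(u,z)$-plane preserving both axes. Off the axes
it is a return map of the Hamiltonian flow. It therefore preserves the
non-constant function $F|_{y=y_0}$ and, up to the sign of $p_a$, the symplectic
form.

The linear part of the germ fixes $u$ and multiplies $z$ by
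$\exp\oint\ud y/(3y(1-y^2))$, a sixth root of unity. Let $g_0$ and $g_1$ be the
sixth powers of the germs for simple loops around $y=1$ and $y=0$. They are tangent
to the identity. On $z=0$ system \eqref{fol} gives
\[
\frac{\ud\phi}{\ud y}=-\frac1{3(1-y^2)}+\frac{n}{18y(1-y^2)\phi}+O(\phi^{-2}).
\]
So $g_0$ and $g_1$ add $2\pi i+O(\phi^{-1})$ and $2\pi in/(3\phi)+O(\phi^{-2})$ to
$\phi$, respectively. In other words,
\[
g_0(u)=u-2\pi i\,u^2+\cdots,\qquad g_1(u)=u-\tfrac{2\pi in}3\,u^3+\cdots .
\]
The commutator of $u+cu^{j+1}+\cdots$ and $u+c'u^{l+1}+\cdots$ is
$u\pm(j-l)cc'u^{j+l+1}+\cdots$. The orders of tangency of the iterated commutators
on $z=0$ are thus $1,2,3,5,8,\dots$, and none of them is the identity. This
contradicts Lemma~\ref{ghys}.

\section{Analysis of the conformal coupling}

\subsection{Integrable families}\label{sec:fam}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
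\hline
case&$\Lambda$&$m^2$&$k$&$E$\\\hline
(1)&$\lambda$&$-3\lambda$&any&any\\
(2)&$\lambda$&$-\lambda$&any&any\\
(3)&$16\lambda$&$-6\lambda$&$0$&any\\
(4)&$8\lambda$&$-3\lambda$&$0$&any\\
(5)&$64\lambda$&$-10\lambda$&$0$&$0$\\\hline
\end{tabular}
\caption{Integrable cases of system \eqref{conf}.}\label{tab}
\end{table}

Put $J=q_1p_2-q_2p_1$. Cases (1)--(4) have polynomial integrals with leading parts
$p_1p_2$, $J$, $p_2J$ and $p_2^4$ in the momenta \cite{Hiet}. These are not
divisible by $p_1^2+p_2^2$, so the integrals are non-constant on every level. In
case (5) let
\begin{equation}\label{new}
\begin{split}
I=p_2^3J&+\tfrac\lambda2\,q_2^2p_2\big[q_2(4q_1^2-q_2^2)p_1-q_1(24q_1^2+q_2^2)p_2\big]\\
&+\tfrac{\lambda^2}2\,q_1q_2^4(4q_1^2+q_2^2)(2q_1^2-q_2^2).
\end{split}
\end{equation}
Differentiation with $k=0$ gives $\dot I=8\lambda q_1q_2^3p_2H$, so $I$ is a first
integral on the zero level.

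\subsection{The reduced problem}

Give $q$ weight 1 and $p$ weight 2. The \emph{reduced problem} is the case
$E=k=0$. Its vector field $v$ has weight 1 and lives on the irreducible normal
hypersurface $X=\{p_1^2+p_2^2+2V=0\}$. It commutes with the group $G$ generated by
the two reflections $(q_i,p_i)\mapsto-(q_i,p_i)$, and it defines a foliation of the
rational surface $\Sigma=(X\setminus0)/(\C^*\times G)$.

\begin{lemma}\label{red}
Suppose that \eqref{conf} is rationally integrable on some level, or that $k=0$ and
it is meromorphically integrable on the zero level. Then $v$ has a non-constant,
homogeneous, $G$-invariant rational integral on $X$.
\end{lemma}

\begin{proof}
The weight filtration of the coordinate ring of a level has the domain $\C[X]$ as
its graded ring. So a rational integral has a leading term, which is an integral of
$v$. If this term is a constant, we subtract it and get a leading term of negative
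weight. In the meromorphic case we use the lowest term at the origin instead.
Finally, one of the elementary symmetric functions of the $G$-translates is
non-constant.
\end{proof}

In the coordinates $x,y=(q_1\pm iq_2)/\sqrt2$, $u=\dot x$, $w=\dot y$ we have
$X=\{uw+V=0\}$, $\dot u=-V_y$, $\dot w=-V_x$, and
\begin{equation}\label{abc}
\begin{gathered}
V=\alpha(x^4+y^4)+\beta(x^3y+xy^3)+\gamma x^2y^2,\\
16\alpha=\Lambda+\lambda+2m^2,\quad 4\beta=\Lambda-\lambda,\quad
8\gamma=3(\Lambda+\lambda)-2m^2 .
\end{gathered}
\end{equation}
The condition $m\ne0$ reads $\gamma\ne6\alpha$. One reflection exchanges $(x,u)$
with $(y,w)$.

The form $\vartheta=\sum(2p_i\,\ud q_i-q_i\,\ud p_i)$ has weight 3. On $X$ it
annihilates $v$ and the generator of dilations, and $i_v\ud\vartheta=0$.

A Darboux point $V'(c)=-2c$ gives a solution $q=c/t$ and a singular point of the
foliation. Outside case (2), such points lie on the $q_1$-axis, on the $q_2$-axis
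and in the directions $q_1^2:q_2^2=(\lambda+m^2):(\Lambda+m^2)$. We call their images
in $\Sigma$ $c_1,c_2,c_3$. The normal variational equations are
$\ddot\xi=2\lambda_i\xi/t^2$, where
\[
\lambda_1=-\frac{m^2}\Lambda,\qquad\lambda_2=-\frac{m^2}\lambda,\qquad
\lambda_3=1+\frac{2(\Lambda+m^2)(\lambda+m^2)}{\Lambda\lambda-m^4}.
\]
The value $\lambda_i=\infty$ means that $c_i$ is absent. For
$\lambda_1,\lambda_2\ne1$ there is the relation \cite{MP,MPSS}
\begin{equation}\label{rel}
\frac1{1-\lambda_1}+\frac1{1-\lambda_2}+\frac2{1-\lambda_3}=1 .
\end{equation}
The eigenvalues $\rho_\pm$ of the foliation at $c_i$ satisfy $\rho_++\rho_-=3$ and
$\rho_+\rho_-=2(1-\lambda_i)$.

\begin{proposition}\label{fib}
If $v$ has a non-constant rational integral of weight zero on $X$, then $V$ is one
of the potentials (1), (2), (5).
\end{proposition}

The proof is in Appendix~B. We now treat the opposite situation.

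\subsection{Integrals of non-zero weight}

\begin{proposition}\label{nonfib}
If $v$ has a non-constant rational integral on $X$, but none of weight zero, then
$V$ is one of the potentials (1)--(4).
\end{proposition}

\begin{proof}
The homogeneous $G$-invariant integrals are the constant multiples of the powers of
one of them, $F$, of weight $d>0$. Remove from $\{F=1\}\subset X$ the singular points
of $X$ and the fixed points of elements of $G$, and let $Y$ be the quotient by $G$.
This smooth surface is a cyclic cover of an open part of $\Sigma$. It is
irreducible, because $F$ is not a power of a $G$-invariant function. The $d$-th roots
of unity $\zeta$ act on it by dilations. Every rational integral of $v$ on $Y$ is
constant, since its eigencomponents extend to homogeneous integrals.

The form $\vartheta$ is closed on $Y$ and has character $\zeta^3$. Its class in
$H^1(Y)$ is non-zero, for a primitive would be a rational integral.

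\emph{Step 1. Every non-zero rational Hodge substructure
$\mathcal H\subset H^1(Y)$ stable under dilations contains a logarithmic eigenform
$\varpi$ with $\varpi(v)\ne0$.}

A closed form annihilating $v$ is $\vartheta$ times an integral, hence a constant
multiple of $\vartheta$. If the claim fails, (D) shows that $\vartheta$ is
logarithmic and that $\mathcal H$ is spanned by $\vartheta$ and $\bar\vartheta$. If
$\dim\mathcal H=1$, the periods of $\vartheta$ form a cyclic group. If
$\dim\mathcal H=2$, then $\vartheta$ has no poles and its periods form a lattice.
So $\exp(c\int\vartheta)$, for a suitable $c$, or $\wp(\int\vartheta)$ is a
non-constant rational integral, a contradiction.

\emph{Step 2.} Let $\varpi$ be a logarithmic form of character $\zeta^j$ with
$\varpi(v)\ne0$. Extend $\varpi(v)$ to a $G$-invariant function $g$ of weight $j+1$
on $X$, and put $\Gamma=g^d/F^j$, which has weight $d$. \emph{Then $\Gamma$ is a
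polynomial, and for some $c\ne0$}
\begin{equation}\label{alt}
\Gamma=cF,\quad j\equiv-1\pmod d,\qquad\text{or}\qquad
\Gamma=cq_i^d,\quad 2j\equiv0\pmod d .
\end{equation}

Let $\pi$ be the multivalued map $X\dashrightarrow Y$ which dilates by $F^{-1/d}$.
Then $\Gamma=((\pi^*\varpi)(v))^d$. Along a component of $\operatorname{div}F$ the
form $\pi^*\varpi$ is logarithmic on a local branched cover, and $v$ is tangent to
that component. So $\Gamma$ has no poles in codimension one, and it is a polynomial
by normality.

Suppose that $\operatorname{div}g$ is supported on $\operatorname{div}F$. Then
$v(g)/g$ is a $G$-invariant polynomial of weight 1, hence zero. Thus $g$ is a
multiple of a power of $F$, which is the first alternative.

Otherwise $\Gamma$ vanishes to order at least $d$ on a surface $Z$. Using $u=-V/w$,
write $\Gamma=\sum_{|n|\le d/2}w^nf_n(x,y)$ with forms $f_n$ of degree $d-2n$. For
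general $q$ there are at most $d$ zeros, and they come in pairs $\pm w$. Hence $Z$
lies over a line $l(q)=0$. After a reflection $w\not\equiv0$ on $Z$, so $l^d$ divides
every $f_n$. Therefore $f_n=0$ for $n>0$, and by symmetry also for $n<0$. So
$\Gamma=cl^d$, and invariance gives $l=q_i$. Finally, $(g/q_i)^2$ is a $G$-invariant
integral of weight $2j$, so $d$ divides $2j$.

\emph{Step 3. $F$ is a polynomial.}

Suppose that it has a pole along $Z$. In the normalisation of $\Sigma$ in $\C(Y)$,
let $Z'$ be the curve over $Z$, less finitely many points. The form
$\pi^*\vartheta=F^{-3/d}\vartheta$ vanishes along $Z'$. So the kernel of
$H^1(Y\cup Z')\to H^1(Z')$ is a non-zero substructure of $H^1(Y)$, and Step~1 gives a
form $\varpi$ in it. Its restriction to $Z'$ is logarithmic and exact, hence zero.
Thus $\Gamma$ vanishes on $Z$. This contradicts \eqref{alt}, because $F$ has a pole
on $Z$ and no component of $\{q_i=0\}$ is invariant.

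\emph{Step 4. The weight $d$ divides 6, 8 or 10.}

By \eqref{alt} and (D), the characters in $H^1(Y)$ are $\zeta^{\pm3}$,
$\zeta^{\pm1}$, or have order at most 2. Let $d\nmid6$. All characters of the same
order as $\zeta^3$ occur, and their eigenspaces add up to a rational substructure.
By Step~1 and \eqref{alt}, $\zeta^{-1}$ is among them. So $3\nmid d$, and every unit
modulo $d$ is $\pm1$ or $\pm3$. This leaves $d=4,5,8,10$.

A power of $F$ is thus a $G$-invariant polynomial integral of weight 6, 8 or 10.
Appendix~A shows that only the potentials (1)--(4) have one.
\end{proof}

\subsection{Non-zero curvature or energy}\label{sec:back}

It remains to exclude the potentials (3) and (4) with $k\ne0$, and (5) with
$(E,k)\ne(0,0)$. On the plane $q_2=p_2=0$ the function $s=-\Lambda q_1^2/2$ satisfies
$\dot s^2=4s(s^2-ks-\Lambda E)$. So $\wp=s-k/3$ is a Weierstrass function with
$g_2=\frac43k^2+4\Lambda E$, and the normal variational equation is
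\begin{equation}\label{lame}
\ddot\xi=(n(n+1)\wp+B)\xi,\qquad n(n+1)=2\lambda_1,\quad B=k(\tfrac23\lambda_1-1).
\end{equation}
We have $n=\frac12$ for (3) and (4), and $n=\frac14$ for (5).

If $\wp$ is non-degenerate, (A) and (B) give $k=0$, and for (5) also $E=0$.
Otherwise $k\ne0$, and in the variable $s$ equation \eqref{lame} is a Riemann
equation with exponent differences $\frac12,n+\frac12,\mu$. Here $\mu=1$ if $E=0$,
and $\mu=\sqrt{2\lambda_1-2}\notin\mathbb R$ if $k^2+4\Lambda E=0$. By (A) and (C)
there is no meromorphic integral.

\subsection{Meromorphic integrals on the zero level}\label{sec:zero}

Lemma~\ref{red} covers $k=0$. Let $k\ne0$, and assume meromorphic integrability on
the zero level.

First let $\lambda_1,\lambda_2\ne1$. Each non-isotropic Darboux direction gives an
equation \eqref{lame} with $\mu=1$, and an isotropic one has $\lambda_3=3$. By (C),
all $\lambda_i$ lie in $\{0,3,6,10,\dots,\infty\}$. As $\lambda_1,\lambda_2\ne0$,
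relation \eqref{rel} forces $\lambda_3=0$ and then $\lambda_1=\lambda_2=3$. This is
case (1). So far the argument is that of \cite{MPSS}.

Now let $\lambda_1=1$, which includes the family left open there. The transverse
coordinates $\theta=q_2/q_1$ and $J$ satisfy
\[
\dot\theta=J/q_1^2,\qquad \dot J=(\Lambda-\lambda)q_1^4\theta^3,
\]
and $\theta=J=0$ carries the solution $1/q_1=A\sin\sqrt k\,t$ with
$A^2=-\Lambda/(2k)$. The linear monodromy along a period is
$(\theta,J)\mapsto(\theta+\pi A^2J/\sqrt k,\,J)$. By (A), the lowest term of the
integral is a multiple of $J^N$ with $N\ne0$.

The holonomy around $t=0$ is the identity up to terms of order three. With
$\tau=\int_0^tq_1^{-2}\ud t$, its cubic part adds to $J$ the quantity
\[
(\Lambda-\lambda)\oint q_1^4(\theta+J\tau)^3\,\ud t
=\frac{2\pi i(\Lambda-\lambda)}{A^2k}\,\theta^2J .
\]
Invariance of the integral in degree $N+2$ gives $\Lambda=\lambda$, which is case (2).

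\section{Conclusions}

For minimal coupling, Section~\ref{sec:min} proves the following.

\begin{theorem}\label{thmin}
Let $U$ be a non-constant polynomial and let $k,\omega,E$ be arbitrary. Then system
\eqref{min} has no non-constant meromorphic first integral on the level $H=E$. In
particular, for $U=\Lambda+m^2\phi^2$ it is integrable on some level if and only if
$m=0$.
\end{theorem}

For $m=0$ the integral is $\frac12p_\phi^2+\omega^2/\phi^2$. Theorem~\ref{thmin}
proves the conjecture of \cite{MPSS} and shows that only the first of its three
alternatives occurs.

For conformal coupling, Lemma~\ref{red}, Propositions~\ref{fib} and~\ref{nonfib}, and
Sections~\ref{sec:fam}, \ref{sec:back} and~\ref{sec:zero} give the following.

\begin{theorem}\label{thconf}
Let $m\ne0$ and let $k,\Lambda,\lambda,E$ be arbitrary.
\begin{enumerate}
\item System \eqref{conf} is rationally integrable on the level $H=E$ if and only if,
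up to exchanging $\Lambda$ and $\lambda$, it is one of the five cases of
Table~\ref{tab}.
\item For $E=0$ the same holds for meromorphic integrability.
\end{enumerate}
\end{theorem}

Case (5) has the integral \eqref{new} but is not listed in
Proposition~\ref{nonfib}. It must therefore have a second rational integral, of
weight zero, and so its general orbit on the zero level is algebraic.

Theorem~\ref{thconf} does not classify transcendental meromorphic integrals on the
levels $E\ne0$, and it does not cover a charged conformal field. Neither theorem
concerns integrals defined only on the real phase space.

\section*{Appendix A. Polynomial integrals of weight 6, 8 and 10}

Write $V=\sum v_ix^{4-i}y^i$. A $G$-invariant polynomial of weight $d\in\{6,8,10\}$
on $X$ is
\[
f_0(x,y)+u^2f_2(x,y)+w^2f_2(y,x)+u^4f_4(x,y)+w^4f_4(y,x),
\]
with $f_0$ symmetric. It is an integral exactly when
\[
\partial_xf_4=0,\qquad\partial_xf_2=V\partial_yf_4+4V_yf_4,\qquad
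\partial_xf_0=V\partial_yf_2+2V_yf_2 .
\]
If $f_2=\sum b_lx^{d-4-l}y^l$, the coefficient of $x^{d-n}y^n$ in $f_0$ is
\[
e_n=\frac1{d-n}\sum_{i+l=n+1}(l+2i)v_ib_l\qquad(n<d),
\]
and the conditions are $e_n=e_{d-n}$ for $0<n<d$. By \eqref{abc}, the potentials
(1)--(4) have $(\alpha:\beta:\gamma)$ equal to $(1:0:-6)$, $(0:0:1)$,
$(5:\pm60:126)$ and $(3:\pm28:66)$.

If $f_4=0$, we can take $f_2=y^{d-4}$. For $d=6$ the conditions give
$\alpha=\beta=0$, which is (2). For $d=8,10$ they give $V=0$.

For $d=8$ and $f_4=1$ we get $b=(\beta,\frac83\gamma,6\beta,16\alpha,c)$ with a free
constant $c$. The conditions are
\[
7\alpha c=\beta(\alpha+\gamma),\quad \beta c=\beta^2+\tfrac49\gamma^2-16\alpha^2,\quad
c(10\gamma-3\alpha)=\beta(41\gamma-189\alpha).
\]
If $\beta=0$, then $\gamma=-6\alpha$, which is (1). Otherwise the first and third
equations give $(\gamma-6\alpha)(\gamma-22\alpha)=0$. The second then gives
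$3\beta=\pm28\alpha$, which is (4).

For $d=10$ and $f_4=y^2$ we get
$b=(0,\frac25\alpha,\frac32\beta,\frac{10}3\gamma,7\beta,18\alpha,c)$ and
\begin{gather*}
\alpha(\beta-30c)=0,\qquad \tfrac32\alpha\gamma+\tfrac34\beta^2=117\alpha^2+6\beta c,\qquad
\gamma(11\beta-10c)=\tfrac{1344}5\alpha\beta,\\
\tfrac{78}5\alpha^2+\tfrac{35}9\gamma^2=\tfrac{149}3\alpha\gamma+\tfrac{17}2\beta^2+2\beta c .
\end{gather*}
For $\alpha=0$ these force $V=0$. So $\alpha\neq0$ and $c=\beta/30$. If $\beta=0$, the
second equation gives $\gamma=78\alpha$, which violates the fourth. Otherwise the
third gives $5\gamma=126\alpha$ and the second $\beta=\pm12\alpha$, which is (3).

\section*{Appendix B. Integrals of weight zero}

We prove Proposition~\ref{fib}. Assume that $V$ is not the potential (2).
Symmetrising the integral, we get a non-constant rational first integral $f$ of the
foliation on $\Sigma$.

\subsection*{B.1. Degenerate potentials}

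Suppose that $V$ has a multiple factor. It is then double and non-isotropic, so a
rotation gives $V=\frac\kappa2q_1^2q_2^2+O(q_2^3)$ with $\kappa\ne0$. Use the
weight-zero variables $\epsilon=p_1/q_1^2$, $\xi=q_1q_2/p_1$, $\eta=p_2/p_1$ and the
field $v/q_1$. Up to $O(\epsilon)$ we have $1+\eta^2+\kappa\xi^2=0$, $\xi'=\eta$ and
$\eta'=-\kappa\xi$, while $\epsilon'=-(2+\kappa\xi^2)\epsilon^2+O(\epsilon^3)$. The mean
of $\kappa\xi^2$ over a period is $-\frac12$. So the return map is
$\epsilon+c\epsilon^2+\cdots$ with $c\ne0$, and it preserves no non-constant meromorphic
germ.

Suppose that $\alpha=0$, so that $\beta\gamma\ne0$. For $s=y/u$ and
$h=u^2/2+\beta x^4/4$ we have $\dot s=\gamma x^2s^2+O(s^3)$ and
$\dot h=-2\gamma x^2u^2s+O(s^2)$. After a M\"obius change,
$f=(hs^4)^j(1+sf_1(x,u)+\cdots)$ with $j>0$. The next order of $\dot f=0$ says that
$x^6\ud x/u$ is exact on the elliptic curve $h=\mathrm{const}$. Since
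$\ud(x^3u)=(6hx^2-\frac52\beta x^6)\ud x/u$, so is $x^2\ud x/u$. But its primitive would
have only simple poles at infinity, hence would be linear in $x$. This is
impossible.

Finally, $\lambda_1=1$ and $\lambda_2=1$ are excluded by (E). Thus
\[
V=\tfrac\Lambda4(q_1^2+a^2q_2^2)(q_1^2+b^2q_2^2),\qquad
2\lambda_1=a^2+b^2,\quad 2\lambda_2=a^{-2}+b^{-2},
\]
where the constants $0,1,a^2,b^2$ are distinct.

\subsection*{B.2. The fibration}

The surface $\Sigma$ now has only isolated quotient singularities, and in orbifold
charts the foliation is singular only at $c_1,c_2,c_3$. The isotropy groups of these
points have orders $(h_1,h_2,h_3)=(2,2,1)$. The point $O=\{q=0\}$ has order 4, and
the point $B_a=\{p=0,\ q_1^2+a^2q_2^2=0\}$ has order 2. All these groups act by
scalars.

By (E) the eigenvalues at $c_i$ are rational. They are distinct, since
$\lambda_i=-\frac18$ gives a Jordan block. Let $\rho_+>\rho_-$, $\pi_i=\rho_+\rho_-$ and
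$r_i=\rho_+/\rho_-$. Then $c_i$ is a node ($r_i>1$) or a saddle ($r_i<-1$). Relation
\eqref{rel} becomes
\begin{equation}\label{bb}
\sum_i\frac1{h_i}\Big(r_i+\frac1{r_i}\Big)=-\frac74,
\end{equation}
so both kinds occur.

At a node write $r_i=Q_i/P_i$, with the least positive integers such that
$P_i\equiv Q_i\pmod{h_i}$. The weighted blow-up in linearising coordinates creates a
rational curve $N_i$ transverse to the foliation. It has two orbifold points, of orders
$P_i$ and $Q_i$, and $N_i^2=-h_i/(P_iQ_i)$.

After these blow-ups $f$ is a morphism to $\mathbb P^1$. We take it with connected
fibres and with $\infty$ a general value, and denote a general fibre by $T$. The fibre
component through $O$ has multiplicity divisible by 4. The one through the point of
order $Q_i$ has multiplicity divisible by $Q_i$. Components of a fibre meet only at
saddles. At a saddle $c_i$ two distinct components meet, with intersection number
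$1/h_i$. Their multiplicities satisfy $\mu'/\mu=-r_i$ and $\mu\equiv\mu'\pmod{h_i}$,
and the larger one belongs to the branch with eigenvalue $\rho_+$.

The curve $q_1^2+a^2q_2^2=0$ splits into two rational curves $D^\pm$, the images of the
planes $q_1=iaq_2$, $p_1=\mp ip_2$. There
$\vartheta=(1\pm a)(2p_2\ud q_2-q_2\ud p_2)$, so both are transverse to the foliation.
Their orbifold points are $O$ and $B_a$, and $D^+\cdot D^-=\frac14+\frac12$. Since
$D^++D^-$ is linearly equivalent to $\{q_2^2=0\}$, we have
$(D^++D^-)\cdot D^\pm=\frac12$ and $(D^\pm)^2=-\frac14$.

Let $R\in\{1,2\}$ be the number of reducible fibres, and put
\[
\Theta=R-2+\sum(1-1/e),
\]
where $e$ runs over the multiplicities of the irreducible multiple fibres.

The function $F=\vartheta/\ud f$ is an integral of weight 3. It has a pole of order
$\mu-1$ on each component of multiplicity $\mu$, and a double zero on $f=\infty$. If
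$\Theta\le0$, then either at most two fibres are reducible or multiple, or there are
three and two of them are irreducible and double. In both cases $F^2\Phi(f)$ has no
poles for a suitable polynomial $\Phi$ of degree at most 4. This integral of weight 6
is excluded by Appendix~A. Therefore $\Theta\ge\frac16$, and $\Theta\ge\frac12$ if $R=2$.
The only values below $\frac3{10}$ are $\frac16$ and $\frac14$, with $e=(2,3)$ and
$e=(2,4)$.

\begin{lemma}\label{hodge}
Let $L$ be $N_i$ or $D^\pm$, with orbifold orders $o,o'$, and let $n=T\cdot L$. Then
\begin{equation}\label{rh}
\sum_CC\cdot L=\Theta n+\frac1o+\frac1{o'},
\end{equation}
where $C$ runs over the components of the reducible fibres. If $Z$ runs over pairwise
disjoint such components, each taken with its multiplicity, then
\begin{equation}\label{hi}
\sum_Z\frac{(Z\cdot L)(n-Z\cdot L)}{|Z^2|}\le(n-1)|L^2| .
\end{equation}
\end{lemma}

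\begin{proof}
Formula \eqref{rh} is the Hurwitz formula for $f|_L$. For \eqref{hi}, make a Galois base
change of degree $M$ which factors through $L$, with ramification indices divisible by
all multiplicities in the corresponding fibres, and normalise. In orbifold charts along
$L$ we have $L=\{y=0\}$ and $f=\mathrm{const}+x^\mu$. So $L$ pulls back to $n$ disjoint
sections $S_j$, and $\sum S_j^2=ML^2$.

Let $\varepsilon$ be the ramification index over $f(Z)$. Then $Z$ pulls back to
$M/\varepsilon$ disjoint divisors $Z'$ with $Z'^2=\varepsilon Z^2$. For each of them,
$S_j\cdot Z'=\varepsilon$ for $Z\cdot L$ values of $j$, and $S_j\cdot Z'=0$ for the
others. By the Hodge index theorem the intersection form is negative semi-definite on
classes orthogonal to a fibre. Bessel's inequality gives
\[
-S_j^2-S_l^2\ge\sum_{Z'}\big((S_j-S_l)\cdot Z'\big)^2/|Z'^2|.
\]
Summing over $j<l$ gives \eqref{hi}.
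\end{proof}

\subsection*{B.3. Residues}

Let $C$ be an irreducible invariant curve. A $G$-invariant function $g$ of weight 1
defines a form $g\,\ud t$ on $C$. If $g$ is regular at $c_i$, its total residue there
is $g(c,-c)\nu_i$, where $c$ is the Darboux point. Linearising coordinates give
\[
\nu_i=\frac{P_i+Q_i}{3h_i}\,C\cdot N_i\quad\text{at a node},\qquad
\nu_i\in\Big\{0,\frac1{h_i\rho_+},\frac1{h_i\rho_-}\Big\}\quad\text{at a saddle},
\]
the latter according to the branch contained in $C$.

Take $g^\pm=(1\pm a)(q_1p_1\pm aq_2p_2)/(q_1^2+a^2q_2^2)$. Their sum is the logarithmic
derivative of the denominator, $g^\pm$ has no pole along $D^\mp$, and both behave like
$1/t$ at $O$ and $B_a$. So the residues of $g^\pm\ud t$ on $D^\pm$ add up to
$C\cdot D^\pm$. Also $g^\pm(c,-c)=-(1\pm a_i)$, where, with the analogous numbers for $b$,
\[
(a_i,b_i)=(a,b),\quad\Big(\frac1a,\frac1b\Big),\quad
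\Big(\frac{2a(1-b^2)}{a^2-b^2},\frac{2b(1-a^2)}{b^2-a^2}\Big)\qquad(i=1,2,3).
\]
Put $d=4\sum\nu_i$, $\delta_a=2\sum a_i\nu_i$ and $\delta_b=2\sum b_i\nu_i$. The residue
theorem gives $4C\cdot D^\pm=d\pm2\delta_a$. The fractional parts of $C\cdot D^\pm$ come
from $O$ and $B_a$, so they are equal. Hence
\begin{equation}\label{int}
d,\delta_a,\delta_b\in\Z,\qquad 2|\delta_a|\le d,\quad2|\delta_b|\le d .
\end{equation}
The number $1-\frac12(a_ia_j+b_ib_j)$ equals $0$ for $i\ne j$ and $h_i\pi_i/4$ for $i=j$.
Therefore
\begin{equation}\label{quad}
d-a_i\delta_a-b_i\delta_b=h_i\pi_i\nu_i,\qquad
K:=d^2-2\delta_a^2-2\delta_b^2=4\sum h_i\pi_i\nu_i^2,
\end{equation}
and $K\ge0$ by \eqref{int}.

\subsection*{B.4. One reducible fibre with two components}

Let this fibre be $\mu C+\mu'C'$ with $z=\mu'/\mu>1$, so that $r_i=-z$ at each saddle.
By \eqref{quad} at a saddle, $\delta=(\delta_a,\delta_b)$ is non-zero for $T$. Changing
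the signs and the order of $a,b$, we arrange $\delta_a(T)\ge\delta_b(T)\ge0$. Put
$\sigma=4C\cdot D^+$ and $\sigma'=4C'\cdot D^+$. Lemma~\ref{hodge} gives
\begin{gather}
(1-\Theta\mu)\sigma=3+(\Theta\mu'-1)\sigma',\label{lin}\\
\delta(C)=\frac{\Theta\mu'-1}{\mu'-\mu}\,\delta(T),\qquad
\delta(C')=\frac{1-\Theta\mu}{\mu'-\mu}\,\delta(T),\notag\\
\sigma\sigma'\le(C\cdot C')\Big(\frac{\sigma+\sigma'-3}\Theta-4\Big).\label{star}
\end{gather}
In particular $\Theta\mu<1$. If $\Theta\mu'\le1$, then $\mu'\le6$. If $\Theta\mu'>1$, then
$\sigma\ge4\delta_a(C)\ge4$ and $\sigma'\ge4\delta_a(C')\ge4$. Up to exchanging $c_1$ and
$c_2$ there are four cases.

\medskip\emph{(i) The only saddle is $c_2$.} By \eqref{bb}, $z>9$, so $\Theta\mu'>1$. But
\eqref{star} with $C\cdot C'=\frac12$ gives $(\sigma-3)(\sigma'-3)\le-2$, a contradiction.

\medskip\emph{(ii) The only saddle is $c_3$.} Now
\begin{equation}\label{bb3}
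r_1+r_1^{-1}+r_2+r_2^{-1}=2(z+z^{-1})-\tfrac72,
\end{equation}
so $z>3.4$. Also $Q_i=3$ or $Q_i\ge5$, because $r_i=2$ means $m=0$.

We have $\Theta\le\frac14$. If $\Theta\mu'\le1$, this follows from $\mu'\ge4$. Otherwise it
follows from \eqref{star}, which reads
$(\Theta\sigma-1)(\Theta\sigma'-1)\le(1-4\Theta)(1+\Theta)$. Thus $e=(2,3)$ or $(2,4)$.

We cannot have $\mu\le2$ and $\mu'\in\{4,8\}$. For then $Q_i\in\{3,8\}$, so
$r_i+r_i^{-1}\in\{\frac{10}3,\frac{17}4,\frac{25}{12}\}$, whereas the right side of
\eqref{bb3} is $5$ or $\frac{51}4$.

If $\Theta\mu'\le1$, then $\mu=1$, and the component through $O$ forces $\mu'=4$, which
was just excluded. So $\Theta\mu'>1$.

Suppose that $\sigma'\ge8$. For $\Theta=\frac14$, \eqref{star} gives $\sigma=4$, contrary
to \eqref{lin}. For $\Theta=\frac16$ it gives $\sigma\le13$, and \eqref{lin} yields
$13\mu+8\mu'\le108$. Then $\mu\le2$ and $7\le\mu'\le11$. The point $O$ forces $\mu'=8$,
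again excluded.

Hence $\sigma'\le7$, so $C'$ has $\delta_a=1$, $\delta_b\in\{0,1\}$ and $2\le d\le5$. Put
$s=4-4/z\in(2,4)$. For $C'$ we have $12\nu_3=s$ and $4\pi_3\nu_3^2=s-4$. Since
$0<\pi_1,\pi_2\le\frac94$, \eqref{quad} gives $d^2-s\le\frac18(3d-s)^2$. This fails for
$d=3,4,5$. So $d=2$, $\sigma'=4$, and
\[
\sum_{i=1,2}(P_i+Q_i)\,C'\cdot N_i=1+2/z<2 .
\]
Thus $C'$ meets just one exceptional curve, say $N_1$, with $C'\cdot N_1=1/Q_1$, and
$z=2r_1$. Since $\sigma'=4$, the curve $C'$ misses $O$. So $\mu=4$ or $\Theta=\frac14$, and
all multiplicities other than $\mu'$ are at most 4. Therefore $Q_2=r_2=3$, and
\eqref{bb3} gives $z=41/9$. This contradicts $\mu\le4$.

\medskip\emph{(iii) The saddles are $c_1$ and $c_2$.} Then $\Lambda=\lambda$. A rotation by
$\pi/4$ gives a potential of the same form whose only saddle is $c_3$. By (ii) its mass
vanishes, which means that $V$ is the potential (1).

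\medskip\emph{(iv) The saddles are $c_2$ and $c_3$.} Then $\lambda_2=\lambda_3$, and
\eqref{rel} gives $\lambda_1(\lambda_2+2)=3$. As $2\delta(T)=d(T)(a,b)$, the numbers
$a>b>0$ are rational. We have
\[
\Big(\frac{a^2-b^2}2\Big)^2=\frac{6(\lambda_2-1)}{\lambda_2(\lambda_2+2)^2},\qquad
\lambda_2=1+\frac{9z}{2(z-1)^2},
\]
so $6z(2z+1)(z+2)$ is a rational square. This fails for $z=\frac32,\frac53,2,3,5$, which
are all the values with $\mu'\le6$. Hence $\Theta\mu'>1$.

With $\kappa=a/b$ the same relation reads
$(2a)^2=(10\kappa^2-\kappa^4-1)/(1+\kappa^2)$. The right side is not a square for
$\kappa=\frac43,\frac32,2,3,4$. So $\kappa$ has numerator at least 5, and
$\sigma,\sigma'\ge20$. But \eqref{star} with $C\cdot C'=\frac32$ gives
$\sigma\sigma'<9(\sigma+\sigma')$, a contradiction.

\subsection*{B.5. Two separating saddles}

In the remaining configurations there are two reducible fibres, or one which is a chain
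of three curves. There are two saddles, and each disconnects its fibre. We may take the
node to be $c_1$ or $c_3$, and we denote its data by $N,P,Q,h$.

\medskip\emph{Step 1. $P=1$.} For $W\in\langle q_1^4,q_1^2q_2^2,q_2^4\rangle$ the form
$\psi_W=W\ud t/F$ has weight zero. On a general fibre it is holomorphic off $N$. In
linearising coordinates $(x,y)$ at $c_i$, the integral $f$ is a function of a monomial
$\varphi$, and
\[
\psi_W=\varphi f'(\varphi)\,\frac{\varepsilon W}{xy}\,\frac{\ud x}x,
\]
with a unit $\varepsilon$ independent of $W$. Let $\ell_i(W)$ be the coefficient of $xy$ in
$\varepsilon W$.

Suppose that $P>1$. At the node, the only monomial of $\varepsilon W/(xy)$ which is
constant on leaves is 1. So the residues of $\psi_W$ are non-zero multiples of
$\ell_{\rm node}(W)$. At a saddle $c_i$, the sum of the periods over the vanishing cycles
is a non-zero constant times $(f-f(c_i))(\ell_i(W)+o(1))$. These cycles together bound a
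part of the fibre. By the residue theorem, $\ker\ell_{\rm node}$ is contained in every
$\ker\ell_i$.

The form $\psi_V=-\ud(q\cdot p)/(6F)$ is exact, so $\ell_i(V)=0$. At $c_1$ the linear part
of $q_2/q_1$ involves both $x$ and $y$, so $\ell_1(q_2^4)=0\ne\ell_1(q_1^2q_2^2)$. Thus
$\ker\ell_1=\langle V,q_2^4\rangle$, and likewise $\ker\ell_2=\langle V,q_1^4\rangle$. These
planes differ because $m\ne0$. This contradicts $\dim\ker\ell_{\rm node}\ge2$.

\medskip\emph{Step 2. The resonance condition.} Rotate the node to the $q_1$-axis and put
$\theta=q_2/q_1$. The linearised node has a smooth invariant curve tangent to the
eigendirection of $\rho_-=3/(Q+1)$. It is a graph over $\theta$, and we can choose it
symmetric if $h=2$. As $\vartheta$ vanishes on it, it has the form
$p=\nabla(q_1^3S(\theta))$. After rescaling $S$,
\begin{equation}\label{hj}
(3S-\theta S')^2+S'^2=9\,\frac{V(1,\theta)}{V(1,0)},\qquad
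S=1+\tfrac32(1-\rho_-)\theta^2+O(\theta^3).
\end{equation}

If $Q=2$, the node is $c_3$ and the left side is $9+O(\theta^4)$. The coefficient of
$\theta^3$ on the right is a non-zero multiple of $\Lambda-\lambda$. So $\Lambda=\lambda$ and
$\lambda_3=0$, which is the potential (1). From now on $Q\ge3$.

If the node is $c_1$, then $Q$ is odd, $S=1+s_1\theta^2+s_2\theta^4+\cdots$, and the right
side is $9(1+2\lambda_1\theta^2+a^2b^2\theta^4)$. Hence
\begin{gather*}
s_1^2+(16s_1-6)s_2=9a^2b^2,\qquad(24s_1-18)s_3=2s_1s_2-16s_2^2,\\
(32s_1-30)s_4=(6s_1-48s_2)s_3-s_2^2 .
\end{gather*}
For $Q=3$ we have $s_1=\frac38$, so $a^2b^2=\frac1{64}$ and $a^2+b^2=\frac5{16}$.
\emph{This is the potential (5).} For $Q=7$ we have $s_1=\frac{15}{16}$ and
$128s_2\in\{0,12,\frac{75}4\}$, so
\begin{equation}\label{seven}
a^2+b^2=\tfrac{65}{64},\qquad a^2b^2\in\{\tfrac{25}{256},\tfrac{49}{256},\tfrac{125}{512}\}.
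\end{equation}

\medskip\emph{Step 3. $a,b$ are rational, and $C\cdot N\ge1$ for every component $C$ of a
reducible fibre.} Apply \eqref{int} to $T$ and to the components containing exactly one
saddle. This shows that all $a_i,b_i$ are rational.

Since $K\ge0$, each $C$ meets $N$. If $C\cdot N<1$, then $C\cdot N=1/Q$. At every $c_i\in C$
we then have $\nu_i=(1+t_i)/(3h_i)$, where $t_i=1/Q$ at the node and $t_i=r_i^{\pm1}<0$ at a
saddle. So
\[
K=\sum_{c_i\in C}\frac{4t_i}{h_i}<\frac43,\qquad 3d=K+\sum_{c_i\in C}\frac4{h_i},
\]
and $(K,d)$ is $(0,2)$ or $(1,3)$. The second violates \eqref{int}.

In the first case we may assume that $C$ contains $c_1$ and $c_3$ but not $c_2$, and that
$\delta_a=\delta_b=1$. Then $t_1=-2t_3$, and \eqref{quad} gives $1/a+1/b=2$ and
$2-2ab=3t_1/(1+t_1)$. Therefore
\[
\frac14\Big(\frac1a-\frac1b\Big)^2=\lambda_2-1=\frac{-3t_1}{2-t_1}.
\]
If the node is $c_1$, this is negative, which is impossible. If it is $c_3$, this equals
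$3/(Q+1)$, so $Q+1=3j^2$ with $j\in\Z$. Then $1+8\lambda_2=(9j^2+8)/j^2$ is not a square,
although it equals $(\rho_+-\rho_-)^2$ at $c_2$.

\medskip\emph{Step 4. The remaining values of $Q$.} For a saddle $c_i$ let $n_i,n_i'\ge1$ be
the intersection numbers of $N$ with the two components through it. Apply \eqref{hi} to one
end component for each saddle, and use $n_in_i'\ge n_i+n_i'-1$ together with \eqref{rh}.
This gives
\[
\frac{hn}Q>\sum_{\rm saddles}h_in_in_i',\qquad \sum_{\rm saddles}n_in_i'>\Theta n+1-R .
\]

Let the node be $c_3$. For $R=1$ we get $1/Q>2\Theta\ge\frac13$, and for $R=2$ we get
$1/Q>\Theta\ge\frac12$. Both contradict $Q\ge3$.

Let the node be $c_1$. Then $2/Q>\Theta$, so $Q\le11$. The integer
$(Q+1)^2(a^2+b^2)=(2Q-1)(Q-2)$ is a sum of two rational squares, which excludes
$Q=5,9,11$. Since $Q=3$ gives the potential (5), only $Q=7$ is left.

In this case \eqref{seven} and rationality give $(a,b)=(\frac78,\frac12)$ up to signs and
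order. The eigenvalues are $(\frac{27}7,-\frac67)$ at $c_2$ and
$(\frac{54}{11},-\frac{21}{11})$ at $c_3$. As $\Theta<\frac27$, the fibre is a chain. Let
$k_1,k_2,k_3$ be the intersection numbers of its components with $N$, starting from the
end containing $c_2$. Then
\[
k_2(2k_1+k_3)<\tfrac27n<\tfrac{12}7(k_1+k_2+k_3-1).
\]
For $k_2\ge2$ the left side is at least $2(k_1+k_2+k_3-1)$. So $k_2\in\{1,\frac87\}$, and the
middle component has
\[
d\in\tfrac{16}3k_2+\{\tfrac{14}{27},-\tfrac73\}+\{\tfrac{22}{27},-\tfrac{44}{21}\}.
\]
None of these eight numbers is an integer, contrary to \eqref{int}. This completes the
proof of Proposition~\ref{fib}.

\end{document}
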